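\documentclass[10pt,a4paper,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\bo}{\bar\omega}
\newcommand{\pa}{\partial}
\newcommand{\bw}{\mathbf w}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\fe}{\mathfrak e}
\newcommand{\lx}{\mathsf x}
\newcommand{\lt}{\mathsf t}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Lifetime and radiative decay of modulated solitons in the quadratic-cubic nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quadratic-cubic nonlinear Schr\"odinger equation has exact modulated solitons when its nonlinearities are locked to the trap by a similarity transformation. We determine what happens when a periodic mismatch of size $\ve$ breaks this locking, for a defocusing quadratic term, a focusing cubic term and even perturbations. If one harmonic of the mismatch lies above the radiation threshold and avoids a discrete set of frequencies, the solution leaves the $\delta$-neighborhood of the soliton at a time comparable to $\delta^2/\ve^2$. For a harmonic mismatch of the cubic term we prove the golden-rule decay law, through a loss of norm that does not vanish with $\ve$. Solitons near the end of the family are driven to the Lorentzian profile in a finite slow time.
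\end{abstract}
\maketitle

\section{Introduction}

Solitons in optical media and Bose-Einstein condensates can be steered by varying the trap and the nonlinearity in time. The standard source of exact solutions in this setting is the similarity transformation, which maps a nonautonomous nonlinear Schr\"odinger (NLS) equation to an autonomous one when its coefficients obey certain relations \cite{BB,KLM}.

Cardoso, Couto, Avelar and Bazeia \cite{CCAB} applied this method to the quadratic-cubic (QC) equation. They modulated a Lorentzian soliton and exponentially localized solitons, and concluded from simulations that the modulation frequency controls their stability. The relations between the coefficients can never be met exactly in an experiment. It is therefore natural to ask how long these solitons live when the relations are slightly violated, and what becomes of them.

Formal perturbation theory predicts that a periodically driven soliton radiates at a rate given by the Fermi golden rule. This has been worked out for nonlinearity management \cite{SM} and for dispersion management \cite{PY}, and the managed QC equation was studied numerically and variationally in \cite{Fuj}. Rigorous results cover linear bound states \cite{SW} and, closest to our problem, small ground states of the three-dimensional cubic equation with a potential well, whose $t^{-1/4}$ decay was proved by Cuccagna, Kirr and Pelinovsky \cite{CKP}. The asymptotic stability theorems for one-dimensional solitons in \cite{Mar,Ria,CM,CG} concern autonomous equations and radiation of small norm. We know of no proof of the lifetime or the decay law of a managed soliton on the line. The QC equation adds a difficulty: the term $|u|u$ is of long range, so that radiation of amplitude $\ve$ acquires a nonlinear phase of order $1/\ve$ during the lifetime $\ve^{-2}$.

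In this work we prove both statements, for solitons that are not small, when the quadratic term is defocusing and the cubic term is focusing. Theorem~\ref{T1} gives matching upper and lower bounds on the lifetime. Theorem~\ref{T2} shows that the norm $N$ of the soliton obeys
\[
dN/dt\simeq-\ve^2\Gamma
\]
on times of order $\ve^{-2}$, with $\Gamma$ determined by a linear ordinary differential equation. No spectral property is assumed or checked numerically, and we prove that $\Gamma$ has only isolated zeros.

Several tools are borrowed. The factorization of the linearized operator goes back to \cite{CGNT,Mar,Ria}, and the localized virial method to \cite{KMM}; in \cite{CM} it is combined with smoothing estimates. The reduction of local decay to stationary estimates by localization in time follows the idea of \cite{MST}. We also use the interaction Morawetz identity \cite{CGT,PV} and a modulated energy in the sense of \cite{Bre,LZ}. The main new step is to join such an energy, which acts as a nonlinear outgoing-wave condition, to the linearized energy of the soliton.

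Sec.~\ref{S2} presents the model. Sec.~\ref{S3} treats the linear problem and the radiation amplitude. In Sec.~\ref{S4} we prove the two theorems and apply them to the modulation patterns of \cite{CCAB}. Sec.~\ref{S5} contains a summary.

\section{The quadratic-cubic model and the modulated solitons}\label{S2}

In laboratory variables $(\lx,\lt)$ the model is
\begin{equation}\label{lab}
i\psi_{\lt}=-\tfrac12\psi_{\lx\lx}+\mathcal U(\lx,\lt)\psi+g_2(\lt)|\psi|\psi+g_3(\lt)|\psi|^2\psi .
\end{equation}
Let $a(\lt)\ge\text{const}>0$, $b(\lt)$ and $\Theta_0(\lt)$ be smooth. As in \cite{CCAB}, put
\[
\Theta=-\frac{a_{\lt}\lx^2}{2a}-\frac{b_{\lt}\lx}{a}+\Theta_0,\qquad \mathcal U=-\Theta_{\lt}-\tfrac12\Theta_{\lx}^2 .
\]
We take
\[
g_2=G_2a^{3/2}\big(1+\tfrac\ve3h_2\big),\qquad g_3=G_3a\big(1-\tfrac\ve2h_3\big),\qquad G_2>0>G_3 .
\]
The real functions $h_2,h_3$ describe the mismatch, and $\ve=0$ is the case of \cite{CCAB}. The substitution
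\begin{equation}\label{sim}
\psi=\frac{2G_2}{3|G_3|}\sqrt a\,e^{i\Theta}u(x,t),\qquad x=\Lambda(a\lx+b),\qquad t=\frac{\Lambda^2}2\int_0^{\lt}a^2,\qquad \Lambda^2=\frac{4G_2^2}{9|G_3|},
\end{equation}
multiplies the $L^2$ norm by a constant and gives
\begin{equation}\label{nls}
iu_t+u_{xx}=g(t,|u|)u,\qquad g(t,s)=(3+\ve h_2)s-(2-\ve h_3)s^2 .
\end{equation}
We assume that $h_j=\sum_nh_{j,n}e^{-in\Omega t}$ is $C^1$ and periodic in $t$, and that $u$ is even in $x$. Equation~(\ref{nls}) is globally well posed in $H^1$, conserves the $L^2$ norm $\|u\|$ and preserves $H^2$ regularity \cite{Caz}. The identities below are computed for $H^2$ data, and their integrated forms extend to $H^1$ data by continuity.

For $\ve=0$ there are solitons $e^{i\om t}\phi$, with
\[
\phi=\phi_\om=\frac{\om}{\sqrt{1+\om}\cosh(\sqrt\om\,x)-1}\quad(\om>0),\qquad \phi_0=\frac2{1+x^2}.
\]
They satisfy $\phi'^2=\om\phi^2+2\phi^3-\phi^4$, and $\phi_\om\to\phi_0$ uniformly and in $L^1$ as $\om\to0$. Their norm is
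\[
N(\om)=\|\phi_\om\|^2=2\pi+2\sqrt\om-2\arctan\sqrt\om,\qquad N'(\om)=\frac{\sqrt\om}{1+\om}.
\]
Case A of \cite{CCAB} is $\om=0$, and case D is $\om=12$.

Since $N'>0$, the solitons with $\om>0$ are orbitally stable for $\ve=0$ \cite{We,GSS,Oh}. The functions $a$ and $b$ then do not appear in (\ref{nls}), so exact modulation cannot change this property. In particular, the unstable frequency windows reported for case D in \cite{CCAB} are not orbital instabilities on the line, in the $H^1$ norm of the reduced variables. We shall see that a mismatch does destabilize these solitons.

\section{Analysis of the linear problem}\label{S3}

The linearization of (\ref{nls}) at $\ve=0$ is $\cL r=0$, where
\[
\cL r=ir_t+r_{xx}-\om r-\cV r,\qquad \cV r=Ur+V\bar r,\qquad U=\tfrac92\phi-4\phi^2,\quad V=\tfrac32\phi-2\phi^2 .
\]
On normal modes $r=w_+e^{-i\lambda t}+\bar w_-e^{i\lambda t}$ it acts through
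\[
\cH_\lambda\bw=\big(w_+''+(\lambda-\om-U)w_+-Vw_-,\;\; w_-''-(\lambda+\om+U)w_--Vw_+\big).
\]
Put $L_\pm=-\pa_x^2+\om+U\pm V$, $\xi=w_++w_-$ and $\eta=w_+-w_-$. For $\om>0$ define
\[
\ell(\bw)=\Big(\int\xi\phi,\ \int\eta\,\pa_\om\phi\Big),\qquad \ell(r)=\ell(r,\bar r).
\]
Recall that $L_-\phi=0$, $L_+\phi'=0$ and $L_+\pa_\om\phi=-\phi$. Since $N'>0$, Weinstein's coercivity estimate \cite{We} holds for even $w$, locally uniformly in $\om>0$:
\begin{equation}\label{coer}
\|w_x\|^2+\om\|w\|^2+\Re\int\bar w\,\cV w\ \ge\ c\|w\|_{H^1}^2-C|\ell(w)|^2 .
\end{equation}

Let $S=\pa_x-\phi'/\phi$, $M_-=-\pa_x^2+\om$ and $M_+=M_-+\phi$. The first integral of $\phi$ gives $S^*S=L_-$, $SS^*=M_+$ and $SL_+S^*=S^*M_-S$. Both sides of the last identity equal
\[
\pa_x^4-\pa_x(2\om+5\phi-4\phi^2)\pa_x+\om^2+\om\phi+(4\om-5)\phi^2+17\phi^3-8\phi^4 .
\]
Hence $S^2L_+L_-=M_+M_-S^2$. The equation $\cH_\lambda\bw=(f,f)$ reads $L_+\xi=\lambda\eta-2f$, $L_-\eta=\lambda\xi$. It therefore implies
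\begin{equation}\label{dar}
(M_+M_--\lambda^2)p=-2\lambda\phi\,(f/\phi)'',\qquad p=S^2\eta=\phi\,(\eta/\phi)'' .
\end{equation}

We first exclude internal modes, embedded eigenvalues and threshold resonances in the even sector.

\begin{lemma}\label{L1}
Let $\bw$ be even, $\lambda$ real and $\cH_\lambda\bw=0$. Then $\bw=0$ in each of the following cases.

(a) $\om>0$, $\bw'\in L^2$, and either $\lambda\ne0$ or $\ell(\bw)=0$.

(b) $\om=0$, $\lambda\ne0$, and $\bw$ and its derivatives are $O(|x|^{-3})$.
\end{lemma}

\begin{proof}
We may take $\bw$ real. In case (a), each component solves an equation $y''=c_0y+O(e^{-c|x|})$ and has $y'\in L^2$. By variation of constants its derivatives decay exponentially, and so does $y$ unless $c_0=0$. If $\lambda=0$, then $\xi\in\ker L_+$ is even and hence zero. Also $\eta$ is a multiple of $\phi$, which vanishes because $\ell(\bw)=0$.

If $\lambda\ne0$, put $q=M_-p/\lambda$, so that $M_+q=\lambda p$. The even function
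\[
\mathcal K=p'^2+q'^2-pp''-qq''=p'^2+q'^2-\om(p^2+q^2)-\phi q^2+2\lambda pq
\]
tends to zero at infinity, and $\mathcal K'=-\phi'q^2\ge0$ for $x>0$. Thus $\mathcal K\le0$. But $\int\mathcal K=2\int(p'^2+q'^2)$, so $\mathcal K=0$. Then $q=0$ and $p=0$. Consequently $\eta$ is a multiple of $\phi$, $\lambda\xi=L_-\eta=0$ and $\lambda\eta=L_+\xi=0$.
\end{proof}

Next we define the amplitude of the wave emitted by a source $f$ at frequency $\lambda$.

\begin{lemma}\label{L2}
Let $0\le\om<\lambda$, $k=\sqrt{\lambda-\om}$ and $f=c_2\phi^2+c_3\phi^3$. The equation $\cH_\lambda\bw=(f,f)$ has a unique even outgoing solution, meaning that $w_-\to0$ and $w_+-\cA e^{ik|x|}\to0$ at infinity for some $\cA=\cA(\om,\lambda;f)$. Moreover:

(a) The solution and $\cA$ are continuous in $(\om,\lambda)$, and real analytic for $\om>0$.

(b) For $\om>0$ and $f\ne0$, the zeros of $\lambda\mapsto\cA(\om,\lambda;f)$ are isolated.

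(c) $\cA(0,\lambda;\phi_0^3)\ne0$ for every $\lambda>0$.
\end{lemma}

\begin{proof}
With $k_-=\sqrt{\lambda+\om}$, the problem is equivalent to
\[
w_+=\frac{e^{ik|x|}}{2ik}*(Uw_++Vw_-+f),\qquad w_-=-\frac{e^{-k_-|x|}}{2k_-}*(Uw_-+Vw_++f).
\]
Since $U,V\in L^1$, this is a Fredholm system on bounded continuous even functions. Suppose that a solution has $\cA=0$. Then, for $x>0$,
\[
w_+(x)=\frac1k\int_x^\infty\sin k(y-x)\,(Uw_++Vw_-+f)\,dy .
\]
If $\om>0$, the solution decays exponentially. If $\om=0$, then $U,V=O(x^{-2})$ and $f=O(x^{-4})$, and three iterations show that $\bw$ and its derivatives are $O(|x|^{-3})$.

For $f=0$ the flux $\Im(\bar w_+w_+'+\bar w_-w_-')$ is constant. It vanishes at $x=0$ and tends to $k|\cA|^2$. So $\cA=0$, and Lemma~\ref{L1} gives $\bw=0$. The Fredholm alternative now gives existence, uniqueness and continuity. For $\om>0$ the system is analytic in the parameters on a space that allows a small exponential growth. This proves (a).

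If (b) fails, $\cA$ vanishes for all $\lambda>\om$. Consider the self-adjoint operator $\mathcal T=M_-^{1/2}M_+M_-^{1/2}$ and the vector $f_*=M_-^{1/2}[\phi(f/\phi)'']$. By (\ref{dar}), $f_*$ lies in the range of $\mathcal T-\lambda^2$ for every $\lambda>\om$. Its spectral measure therefore gives mass $O(s^2)$ to the interval of radius $s$ about any point above $\om^2$. The distribution function has zero derivative at all these points, so the measure vanishes on $(\om^2,\infty)$. But $\langle\mathcal Tw,w\rangle\ge\|M_-w\|^2>\om^2\|w\|^2$ for $w\ne0$. Hence $f_*=0$, and so $f=0$.

If (c) fails, the real part of $\bw$ gives a real even solution $p$ of (\ref{dar}) that is $O(|x|^{-3})$ with its derivatives. Put $s=p''''-\lambda^2p$. Then $\frac12(1+x^2)s-p''=-2\lambda(\phi_0^2)''$. In the Fourier variable $y$ this becomes
\begin{equation}\label{four}
\tfrac12(\hat s-\hat s'')+y^2\hat p=4\pi\lambda y^2(1+|y|)e^{-|y|},\qquad \hat s=(y^4-k^4)\hat p .
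\end{equation}
Here $\hat p\in C^1$, $\hat s\in C^2$, and $\hat s$ vanishes at $\pm k$ and at infinity. By (\ref{four}), $\hat s$ has no negative minimum on $(k,\infty)$, so $\hat s\ge0$ there.

On $(-k,k)$ put $n=-\hat p$ and $m=k^4-y^4$. Multiplying (\ref{four}) by $2m$ gives
\[
-(m^2n')'+m(m+10y^2)n\ge0 .
\]
Testing with $\min(n,0)$ shows that $n\ge0$, so again $\hat s\ge0$. Thus $\hat s$ has a minimum at $k$. It follows that $4k^3\hat p(k)=\hat s'(k)=0$ and $\hat s''(k)\ge0$, which contradicts (\ref{four}) at $y=k$.
\end{proof}

For $\om>0$ we shall also use the source
\[
\tilde f=f-\frac{2\phi}{N'}\int f\,\pa_\om\phi .
\]
Since $\cH_\lambda(\phi,-\phi)=\lambda(\phi,\phi)$, it has the same amplitude $\cA$ as $f$. Pairing the equations for $\xi,\eta$ with $\phi$ and $\pa_\om\phi$ shows that its outgoing solution satisfies $\ell(\bw)=0$.

We now turn Lemma~\ref{L1} into an estimate. From here on, $\om$ lies in a fixed compact interval $K\subset(0,\infty)$, and $\sigma=\frac1{10}\sqrt{\min K}$. For a large length $A$ put $\chi=\tanh(x/A)$, $\zeta=\operatorname{sech}(x/A)$ and
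\begin{gather*}
\|w\|_\loc=\|e^{-\sigma|x|}w\|,\qquad \|w\|_A^2=\|(\zeta w)_x\|^2+\|w\|_\loc^2,\\
\Pi(w)=\int\big(2\chi'|w_x|^2-\tfrac12\chi'''|w|^2\big),\qquad J(w)=\int(\zeta^3)'\Im(\bar ww_x).
\end{gather*}
Constants $c,C$ do not depend on $A$, while $c_A,C_A$ may. With $\langle x\rangle=(1+x^2)^{1/2}$,
\begin{equation}\label{nrm}
|\zeta w|\le C\langle x\rangle^{1/2}\|w\|_A,\qquad \|w_x\|_\loc\le C\|w\|_A,\qquad \|\zeta^{3/2}w\|+\|\zeta^{3/2}w_x\|\le C_A\|w\|_A .
\end{equation}
The function $\chi$ solves $-\chi''=2A^{-2}\zeta^2\chi$ and has one sign on each half-line. Hence $2\|\zeta(w-w(0))\|^2\le A^2\|w_x\|^2$, and
\begin{equation}\label{hardy}
\|\zeta w\|^2\le A^2\|w_x\|^2+4A|w(0)|^2 .
\end{equation}
Integration by parts gives $A\Pi(w)=2\|(\zeta w)_x\|^2-A^{-2}\|\zeta^2w\|^2$. Applying (\ref{hardy}) to $\zeta w$, we get for large $A$
\begin{equation}\label{Pi}
A\Pi(w)\ge\tfrac12\|w\|_A^2-\|w\|_\loc^2 .
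\end{equation}

\begin{lemma}\label{L3}
Let $\vartheta>0$ and $\beta\in C^1(K)$, and let $A$ be large enough. Suppose that $r$ is even and $|\dot\om(t)|\le c_A$ on $[0,T]$. Let $\Sigma$ be the set of times within distance $1$ of an endpoint of $[0,T]$. Then
\begin{multline}\label{led}
\int_0^T\|r\|_\loc^2\,dt+A\Big|\int_0^T\beta(\om)J(r)\,dt\Big|\le\vartheta\int_0^T\|r\|_A^2\,dt\\
+C_A\int_0^T\big(\|\zeta^{3/2}\cL r\|^2+|\ell(r)|^2\big)dt+C_A\int_\Sigma\|\zeta^{3/2}r\|\,\|r\|_A\,dt .
\end{multline}
\end{lemma}

\begin{proof}
We first show, uniformly in $\om\in K$ and real $\lambda$, that even $\bw$ with $\mathbf H=\cH_\lambda\bw$ satisfy
\begin{equation}\label{stat}
\|\bw\|_\loc^2+A|J(w_+)|\le\vartheta\|\bw\|_A^2+C_A\big(\|\zeta^{3/2}\mathbf H\|^2+|\ell(\bw)|^2\big).
\end{equation}
Suppose that this fails for the first term on the left. Then there is a sequence with $A\to\infty$, $\|\bw\|_\loc=1$, $\|\bw\|_A^2\le1/\vartheta$, $\zeta^{3/2}\mathbf H\to0$ and $\ell(\bw)\to0$. By (\ref{nrm}), a subsequence converges in $\|\cdot\|_\loc$ to a nonzero limit with derivative in $L^2$. If $|\lambda|\to\infty$, division of the equation by $\lambda$ shows that the limit is zero. Otherwise the limit contradicts Lemma~\ref{L1}(a).

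For the second term, multiply the two equations by $\zeta^3\bar w_\pm$ and integrate. The imaginary parts add up to
\[
J(w_+)+J(w_-)=-\Im\int\zeta^3(\bar w_+H_++\bar w_-H_-).
\]
Let $w$ denote $w_-$ if $\lambda\ge0$, and $w_+$ otherwise. The real part of its equation gives
\[
A|J(w)|\le C\int\zeta^3(|w'|^2+|w|^2)\le C\big(\|\bw\|_\loc^2+\|\zeta^{3/2}\mathbf H\|^2\big).
\]
The bound for the first term, with a smaller $\vartheta$, now yields (\ref{stat}).

Choose $\varphi\in C_c^\infty$ with $\sum_n\varphi(t-n)^2=1$. Choose a Lipschitz function $\varphi_*$ with $0\le\varphi_*\le1$ and slope at most $1$ that vanishes outside $(0,T)$ and equals $1$ on $[0,T]\setminus\Sigma$. Put $\varphi_n=\varphi_*(t)\varphi(t/T_1-n)$, and freeze $\om$ on the support of each $\varphi_n$. Apply (\ref{stat}) to $\bw=\int e^{i\lambda t}\varphi_n(r,\bar r)\,dt$, integrate in $\lambda$, use Plancherel's theorem and sum over $n$.

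The factor $\varphi_*$ produces the last term of (\ref{led}). The partition and the freezing produce at most
\[
C_A\big(T_1^{-2}+T_1\sup|\dot\om|+T_1^2\sup|\dot\om|^2\big)\int_0^T\|r\|_A^2\,dt .
\]
It remains to take $T_1$ large and then $c_A$ small.
\end{proof}

\section{Analytical results for the nonlinear evolution}\label{S4}

\subsection{Estimates for any mismatch}

As long as $u$ is uniformly close to the soliton family, the implicit function theorem and $N'>0$ give $C^1$ functions $\theta(t),\om(t)$ such that
\begin{equation}\label{dec}
u=e^{i\theta}(\phi_\om+v),\qquad \ell(v)=0,\qquad \|u\|^2=N(\om)+\|v\|^2 .
\end{equation}
We assume that $\|v\|_\infty+\ve$ is small. Put $\mathcal G(v)=g(t,|v|)v$ and $f=h_2\phi^2+h_3\phi^3$. Then
\begin{gather}
iv_t+v_{xx}-\dot\theta v=\mathcal G(v)+F,\label{veq}\\
F=(\dot\theta-\om)\phi-i\dot\om\,\pa_\om\phi+\ve f+\big[\mathcal G(\phi+v)-\mathcal G(\phi)-\mathcal G(v)\big].\nonumber
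\end{gather}
The differential of $z\mapsto|z|z$ is Lipschitz, its third derivatives are $O(1/|z|)$, and $|\phi'|\le C\phi$. So the bracket is $O(\phi|v|)$. It differs from $\cV v$ by a function which, with its $x$-derivative, is bounded by $C(\min(\phi,|v|)+\ve\phi)(|v|+|v_x|)$.

Differentiate $\ell(v)=0$ and use $L_-\phi=0$ and $L_+\pa_\om\phi=-\phi$. The terms linear in $v$ cancel, and we find
\begin{equation}\label{mod}
|\dot\om|+\Big|\dot\theta-\om+\frac{2\ve}{N'}\int f\pa_\om\phi\Big|\le C(\ve+\|v\|_\loc)\|v\|_\loc .
\end{equation}
Hence $F=\cV v+\ve\tilde f+R$, with
\begin{align}
|F|&\le Ce^{-4\sigma|x|}\big(|v|+\|v\|_\loc+\ve\big),\label{Fb}\\
|R|+|R_x|&\le Ce^{-4\sigma|x|}\big[(|v|^{1/2}+\ve)(|v|+|v_x|)+(\ve+\|v\|_\loc)\|v\|_\loc\big].\label{Rb}
\end{align}

Let $\rho=|v|^2$, $j=\Im(\bar vv_x)$, $G=\int_0^\rho g(t,\sqrt s)\,ds$ and $P=\rho g-G$. Both $G$ and $P$ are comparable to $|v|^3$, because the quadratic term is defocusing. Equation~(\ref{veq}) gives
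\begin{equation}\label{cons}
\rho_t+2j_x=2\Im(\bar vF),\qquad j_t+\pa_x\big(2|v_x|^2-\tfrac12\rho_{xx}+P\big)=\Re(\bar Fv_x-\bar vF_x).
\end{equation}

\begin{lemma}\label{L4}
Suppose that (\ref{dec}) holds on $[0,T]$, with $\om\in K$ and $\|v\|_\infty+\ve$ small. Put $m_T=\sup\|v\|\cdot\sup\|v\|_{H^1}$. Then, for all large $A$,
\begin{align}
\int_0^T\|v\|_A^2\,dt&\le C(Am_T+\ve^2T),\label{vir}\\
\int_0^T\!\!\int(\rho_x^2+|v|^5)\,dx\,dt&\le C\sup\|v\|_{H^1}^2\,(m_T+\ve^2T).\label{mor}
\end{align}
The required smallness does not depend on $A$.
\end{lemma}

\begin{proof}
By (\ref{cons}),
\[
\frac d{dt}\int\chi j=\Pi(v)+\int\chi'P+\Re\int\bar F(2\chi v_x+\chi'v).
\]
Using $P\ge0$, $|\chi|\le|x|/A$, (\ref{Pi}) and (\ref{Fb}), we obtain
\begin{equation}\label{vir0}
\int_0^T\|v\|_A^2\,dt\le CAm_T+C\int_0^T(\|v\|_\loc^2+\ve^2)\,dt .
\end{equation}
Fix a small $\vartheta$ and one value of $A$ allowed by Lemma~\ref{L3}. By (\ref{veq}), (\ref{mod}) and (\ref{Rb}),
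\[
\|\zeta^{3/2}\cL v\|\le C\ve+C_A(\|v\|_\infty+\ve)^{1/2}\|v\|_A .
\]
So (\ref{led}) and (\ref{vir0}) give $\int_0^T\|v\|_\loc^2\,dt\le C(m_T+\ve^2T)$. Inserting this in (\ref{vir0}) proves (\ref{vir}) for every large $A$.

Since $j(0)=0$ and $\rho|v_x|^2-j^2=\rho_x^2/4$, Eqs.~(\ref{cons}) also give
\[
\frac d{dt}\int j(x)\int_0^x\rho\,dy\,dx=\int(\rho_x^2+\rho P)+O\big(\|v\|_{H^1}^2(\|v\|_A^2+\ve^2)\big).
\]
Integration in time and (\ref{vir}), with $A$ fixed, prove (\ref{mor}).
\end{proof}

\subsection{Periodic mismatch: the lifetime}

Fix $\om_0>0$ and put $d(u)=\inf_\theta\|u-e^{i\theta}\phi_{\om_0}\|_{H^1}$. We call the mismatch \emph{radiating} if, for some $n$,
\begin{equation}\label{rad}
n\Omega>\om_0\qquad\text{and}\qquad \cA(\om_0,n\Omega;f_n)\ne0,\qquad f_n=h_{2,n}\phi^2+h_{3,n}\phi^3 .
\end{equation}
By Lemma~\ref{L2}(b), if $f_n\ne0$ for some $n\ge1$, this holds for all $\Omega>\om_0/n$ outside a discrete set.

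\begin{theorem}\label{T1}
For a radiating mismatch there are $c,C,\delta_0>0$ with the following property. Let $0<\delta\le\delta_0$ and $0<\ve\le c\delta$, and let $u$ be any even solution of (\ref{nls}) with $d(u(0))\le c\delta$. Then the first time $T_\delta>0$ at which $d(u)=\delta$ satisfies
\[
c\,\delta^2/\ve^2\le T_\delta\le C\,\delta^2/\ve^2 .
\]
At some time in $[0,T_\delta]$, the $L^2$ distance from $u$ to the orbit of $\phi_{\om_0}$ is also at least $c\delta$.
\end{theorem}

\begin{proof}
Up to $T_\delta$ we have (\ref{dec}), with $\|v\|_{H^1}+|\om-\om_0|\le Cd(u)$. Likewise, $\|v\|$ is at most a constant times the $L^2$ distance to the orbit.

\emph{Lower bound.} Suppose that $T=T_\delta\le\delta^2/\ve^2$. Put $I_\nu=\int|u|^\nu$ and $E=\|u_x\|^2+2I_3-I_4$. Then
\[
\dot E=-\ve\big(\tfrac23h_2\dot I_3+\tfrac12h_3\dot I_4\big).
\]
For $\nu=3,4$ write $I_\nu=\int\phi_\om^\nu+\int|v|^\nu+I_\nu^*$, where $I_\nu^*=O(\|v\|_\loc)$. By (\ref{mod}) and (\ref{cons}), the derivative of the first two terms is $O(\ve^2+\|v\|_\loc^2+\|\rho_x\|\|v_x\|)$. In the contribution of $I_\nu^*$ we integrate by parts in time. Lemma~\ref{L4} and the Cauchy-Schwarz inequality then give
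\[
|E(T)-E(0)|\le C\ve\delta(1+T^{1/2}).
\]
The usual Lyapunov inequality \cite{We,GSS}, a consequence of (\ref{coer}), states that for small $d(u)$
\[
d(u)^2\le C\big[E(u)-E(\phi_{\om_0})+\om_0(\|u\|^2-N(\om_0))\big]+C\big(\|u\|^2-N(\om_0)\big)^2 .
\]
At $t=0$ the right side is $O(d(u(0))^2)$. Therefore $\delta^2\le C(d(u(0))^2+\ve\delta+\ve\delta T^{1/2})$. For small $c$ this gives $T_\delta\ge c_1\delta^2/\ve^2$, with $c_1$ independent of $c$.

\emph{Upper bound.} We claim that, for small $\delta_0$, there are $T_0$ and $C$ such that
\begin{equation}\label{claim}
\ve^2T\le Cm_T\qquad\text{for all finite $T$ with }T_0\le T\le T_\delta .
\end{equation}
Otherwise there is a sequence of solutions with $\delta,\ve\to0$, $T\to\infty$ and $m_T/(\ve^2T)\to0$. With $n$ from (\ref{rad}), consider
\[
\bw=\frac1{\ve T}\int_0^Te^{in\Omega t}(v,\bar v)\,dt .
\]
By (\ref{vir}), $\limsup\|\bw\|_A\le C$ for each large $A$, with the same $C$. So a subsequence converges locally uniformly to an even limit with derivative in $L^2$.

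Take the same average of (\ref{veq}). The boundary terms are $O(m_T^{1/2}/\ve T)$ and tend to zero. So do the nonlinear terms, by (\ref{mod}), (\ref{Rb}) and (\ref{vir}). The limit therefore solves $\cH_{n\Omega}\bw=(\tilde f_n,\tilde f_n)$ at $\om=\om_0$. As in Lemma~\ref{L1}, it decays exponentially. It is then the outgoing solution and has $\cA=0$, contrary to (\ref{rad}).

For small $c$, the lower bound gives $T_\delta\ge c_1/c^2\ge T_0$. Since $m_T\le C\delta^2$, (\ref{claim}) proves the upper bound. At $T=T_\delta$ it also gives $c_1\delta^2\le C\delta\sup\|v\|$, which is the last assertion.
\end{proof}

\subsection{Harmonic mismatch: the decay law}

Now let $h_2=0$ and $h_3=2\cos\Omega t$, with $\Omega>\om_0$. Define
\begin{equation}\label{law}
\Gamma(\om)=4\sqrt{\Omega-\om}\;|\cA(\om,\Omega;\phi_\om^3)|^2,\qquad \frac{d}{d\tau}N(\bo)=-\Gamma(\bo),\qquad\bo(0)=\om_0 .
\end{equation}
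By Lemma~\ref{L2}, $\Gamma$ is continuous on $[0,\Omega)$, analytic on $(0,\Omega)$ and positive at $0$. Its zeros are therefore isolated.

The wave emitted at slow time $s$ has wave number $\bar k(s)=\sqrt{\Omega-\bo(s)}$ and speed $2\bar k(s)$. These rays do not cross up to the slow time $\tau_1$ if
\begin{equation}\label{ray}
\bo(s)>0\quad\text{and}\quad(\tau_1-s)\,\bar k'(s)<\bar k(s)\qquad\text{for }0\le s\le\tau_1 .
\end{equation}
This condition always holds for small $\tau_1>0$, and it does not involve $\ve$.

\begin{theorem}\label{T2}
Assume (\ref{ray}). There are $C,\ve_0>0$ such that, for $0<\ve\le\ve_0$, every even solution of (\ref{nls}) with $d(u(0))\le\ve^{1/6}$ has the form (\ref{dec}) for $0\le t\le\tau_1/\ve^2$, with
\[
|\om(t)-\bo(\ve^2t)|\le C\ve^{1/6},\qquad\|v(t)\|_\infty\le C\ve^{2/15}.
\]
In particular, the radiated norm is $\|v(t)\|^2=N(\om_0)-N(\bo(\ve^2t))+O(\ve^{1/6})$.
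\end{theorem}

\begin{proof}
Take $K\subset(0,\Omega)$ containing $\bo([0,\tau_1])$ in its interior, and put $\Delta=|\om(t)-\bo(\ve^2t)|$. We work on a time interval on which $\|v\|_\infty+\Delta+\ve\le\delta$ and $\|v\|_{H^1}\le C$. Step 5 justifies this. In this proof $\cL,\cV,\ell$ and $\tilde f$ are evaluated at $\bo$.

\emph{Step 1: the near field.} Let $\bw$ be the outgoing solution with frequency $\Omega$ and source $\tilde f_1$, and put
\[
W=w_+e^{-i\Omega t}+\bar w_-e^{i\Omega t},\qquad r=v-\ve W,\qquad \fe=\ve^{3/2}+\ve\Delta .
\]
Then $W$ and $W_x$ are bounded, $\pa_\om W=O(\langle x\rangle)$ and $\ell(W)=0$. Use (\ref{Rb}) and the inequality $\ve|v|^{1/2}\le C(\ve^{1/2}|r|+\ve^{3/2})$. They give $F=\cV r+\ve(\cV W+\tilde f)+R^*$, with
\begin{equation}\label{Rs}
|R^*|+|R^*_x|\le Ce^{-4\sigma|x|}\big[\delta^{1/2}(|r|+|r_x|+\|r\|_\loc)+\fe\big].
\end{equation}
Moreover,
\begin{equation}\label{req}
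\cL r=(\dot\theta-\bo+g)v+R^*-i\ve^3\bo'\pa_\om W,\qquad|\dot\theta-\bo|\le C(\Delta+\ve+\|v\|_\loc^2).
\end{equation}
It follows that
\begin{equation}\label{Lr}
\|\zeta^{3/2}\cL r\|+|\ell(r)|\le C_A(\delta^{1/2}\|r\|_A+\fe).
\end{equation}
Put $Y(t)=\int_0^t\|r\|_A^2$, with $Y=0$ for $t\le0$. Lemma~\ref{L4}, H\"older's inequality and $t\le\tau_1/\ve^2$ give
\begin{equation}\label{crude}
Y\le C_A,\qquad\ve\iint|v|^4\le\ve\Big(\iint|v|^5\Big)^{2/3}\Big(\iint|v|^2\Big)^{1/3}\le C\ve^{1/3}.
\end{equation}

By (\ref{dec}) and (\ref{cons}),
\[
-\frac d{dt}N(\om)=2\Im\int\bar vF=2\ve^2\Im\int\bar W(\cV W+\tilde f)+O\big(\ve\|r\|_A+\|r\|_A^2+\ve\fe\big).
\]
At frozen $\bo$ we have $\cV W+\tilde f=iW_t+W_{xx}-\bo W$. Hence the mean of the first term over a period is $2\ve^2[\Im\bar w_+w_+']_{-\infty}^{\infty}=\ve^2\Gamma(\bo)$. Its oscillating part has time integral $O(\ve^2)$. Subtracting (\ref{law}) and using $Y\le C_A$ and Gronwall's inequality, we obtain
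\begin{equation}\label{Del}
\Delta(t)^2\le C_A\big(\ve^{1/3}+Y(t)\big).
\end{equation}

\emph{Step 2: the functional.} Extend $\bar k$ smoothly to $s<0$, positive and constant for $s\le-1$, so that the second inequality in (\ref{ray}) still holds. This is done by cutting off an extension of $\bar k'$ close to $s=0$. Define $\bar\kappa(\tau,y)=\bar k(s)$ on the ray $y=2\bar k(s)(\tau-s)$, $s\le\tau$. For $0\le\tau\le\tau_1$ and $y\ge0$, the function $\bar\kappa$ is smooth with bounded derivatives, is bounded below by a positive constant, and satisfies
\begin{equation}\label{burg}
\bar\kappa_\tau+2\bar\kappa\bar\kappa_y=0,\qquad\bar\kappa(\tau,0)=\bar k(\tau).
\end{equation}
Put
\[
\kappa=\chi\,\bar\kappa(\ve^2t,\ve^2|x|),\quad\kappa_0=\chi\,\bar k(\ve^2t),\quad D=\pa_x-i\kappa,\quad D_0=\pa_x-i\kappa_0,\quad z=Dv-\ve D_0W .
\]
Since $W$ is outgoing, $D_0W$ and its $x$-derivative are $O(\zeta^2)$, and its $\om$-derivative is $O(\langle x\rangle\zeta^2)$. Also $z=D_0r+O(\ve^2|x||v|)$. With $\mu=\bar k^2(\zeta^2-\zeta^3)+\bo\zeta^3$, define
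\[
\cI_A=\|z\|^2+\int G+\int\mu|r|^2+\Re\int\bar r\,\cV r,\qquad \cE_A=\|Dv\|^2+\|\zeta v\|^2+\int|v|^3 .
\]
We claim that, for large $A$,
\begin{equation}\label{equiv}
c\,\cE_A-C_A\ve^2\le\cI_A\le C\cE_A+C_A\ve^2,\qquad\|r\|_A^2+A|J(r)|\le C\cE_A+C_A\ve^2 .
\end{equation}
Only the lower bound needs proof. Since $\mu\ge c\zeta^2$,
\[
\cI_A\ge c\,\cE_A-C\|r\|_\loc^2-C_A\ve^2 .
\]
Next apply (\ref{coer}) to $w=\zeta^{3/2}\exp(-i\int_0^x\kappa_0)\,r$. We have $\|w_x\|^2\le\|z\|^2+C\cE_A/A+C_A\ve^2$, $\bo|w|^2\le\mu|r|^2$ and $|w-r|\le Cx^2|r|/A$. Also $|\ell(r)|\le C\delta(\|r\|_\loc+\ve)$. Hence
\[
\cI_A\ge c\|r\|_\loc^2-C\cE_A/A-C_A\ve^2 .
\]
A convex combination of these two bounds proves (\ref{equiv}).

Because $|\pa_x|v||\le|Dv|$, we have $\|v\|_\infty^{5/2}\le C\cE_A$. For $B\ge A$, the functions $\kappa$ at the two scales differ by at most $C\operatorname{sech}^2(x/B)$. Applying (\ref{hardy}) to $|v|$ then gives
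\begin{equation}\label{AB}
\cE_A\le C\cE_B,\qquad\cE_B\le CB^2\cE_A .
\end{equation}

\emph{Step 3: the derivative of the functional.} Call a term \emph{admissible} if it is bounded by
\[
C_A\big(\delta^{1/2}\|r\|_A^2+\fe\|r\|_A+\ve^3+\ve^2\cE_A+\ve\textstyle\int|v|^4\big).
\]
Let $\mathcal P=i\pa_t+\pa_x^2-\dot\theta$ and $\mathcal C=-2i\kappa_{0x}\pa_x-i\kappa_{0xx}$. Then
\[
[\mathcal P,D]=\kappa_t+2\kappa\kappa_x-i\kappa_{xx}-2i\kappa_xD .
\]
By (\ref{burg}), $\kappa_t+2\kappa\kappa_x=2\kappa_0\kappa_{0x}+O(\ve^2\langle x\rangle\zeta^2)$. Therefore
\[
|[\mathcal P,D]v-\mathcal Cv|\le C_A\big(\ve^2|Dv|+\ve^4|v|+\ve^2\langle x\rangle\zeta^2\big).
\]
On the other hand,
\[
\mathcal PD_0W=D_0(\cV W+\tilde f)+\mathcal CW+(\bo-\dot\theta)D_0W+i\ve^2\bo'\pa_\om(D_0W).
\]
Subtracting, we find
\[
\mathcal Pz=D(gv)+D_0\cV r+\mathcal Cr+DR^*+O_A\big(\ve^2|Dv|+\ve^4|v|+(\ve|\dot\theta-\bo|+\ve^2\langle x\rangle)\zeta^2\big).
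\]
Now $\frac d{dt}\|z\|^2=2\Im\int\bar z\,\mathcal Pz$. By (\ref{nrm}), (\ref{Rs}) and (\ref{req}), the last two terms of $\mathcal Pz$ give admissible contributions. In the terms with $D_0\cV r+\mathcal Cr$, replacing $z$ by $D_0r$ makes an admissible error.

For the nonlinear term, integration by parts in the part containing $D_0W$ gives
\[
2\Im\int\bar zD(gv)=-2\int(j-\kappa\rho)\,\pa_xg+O\Big(\ve\int\zeta^2|v|^2\Big).
\]
By (\ref{cons}) and (\ref{Fb}), $\frac d{dt}\int G$ equals $2\int j\,\pa_xg$ plus admissible terms. Here we use $h_2=0$, which makes the explicit time derivative of $G$ of size $\ve|v|^4$. Since $\rho\,\pa_xg=P_x$, the main terms add up to
\begin{equation}\label{press}
-2\int\kappa_xP\le-\frac cA\int\zeta^2|v|^3+C\ve^2\cE_A .
\end{equation}

In the last two terms of $\cI_A$, the slow variation of the coefficients is admissible. The source $\cL r$ contributes
\[
2\Im\int\mu\bar r\,\cL r+2\Im\int\overline{\cV r}\,\cL r .
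\]
The second integral is admissible by (\ref{Lr}). In the first, use (\ref{req}) and $\Im(\bar rv)=\ve\Im(\bar rW)=\ve\Im(\bar vW)$. It is then admissible apart from one more term $O(\ve\int\zeta^2|v|^2)$. By Young's inequality, both terms of this form are absorbed by (\ref{press}) at the cost $C_A\ve^3$.

What remains is a quadratic form $Q(r)$, continuous for $\|\cdot\|_A$. It is the derivative of $\|D_0r\|^2+\int\mu|r|^2+\Re\int\bar r\cV r$ along $\cL r=0$, with frozen coefficients. By density we may compute it for compactly supported $r$. The expression being differentiated equals
\[
\Big[\|r_x\|^2+\bo\|r\|^2+\Re\int\bar r\,\cV r\Big]-2\bar k\int\chi\Im(\bar rr_x)+(\bar k^2-\bo)\int(1-\zeta^3)|r|^2 .
\]
The bracket is conserved. The other two terms are differentiated by the linear version of (\ref{cons}), in which the potentials are multiplied by $\chi=O(|x|/A)$ or $1-\zeta^3=O(x^2/A^2)$. Thus
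\[
Q(r)=-2\bar k\,\Pi(r)+\beta J(r)+O(\|r\|_\loc^2/A),\qquad\beta=2(2\bo-\Omega).
\]
Using (\ref{Pi}) and Young's inequality, and taking $\delta$ small in terms of $A$, we conclude that
\begin{equation}\label{main}
\dot\cI_A\le-\frac cA\|r\|_A^2+\frac CA\|r\|_\loc^2+\beta J(r)+C_A\Big(\fe^2+\ve^2\cE_A+\ve\int|v|^4\Big).
\end{equation}

\emph{Step 4: two length scales.} We use (\ref{main}) at a scale $A$, to gain dissipation, and at a larger integer scale $B$, to control the endpoint term in Lemma~\ref{L3}. The parameters are chosen in the order $\vartheta,A,B,\delta,\ve$. Put
\[
X(t)=\sup_{[0,t]}\cE_B,\qquad Z(t)=\ve^{1/3}+\ve^2\int_0^t(X+Y).
\]
At scale $B$, (\ref{main}) and (\ref{equiv}) give $\dot\cI_B\le C\cE_B/B+C_B\ve$. By Gronwall's inequality,
\begin{equation}\label{short}
\cE_B(t)\le C\cE_B(t')+C_B\ve\qquad\text{for }0\le t-t'\le B,
\end{equation}
where $C$ does not depend on $B$. In particular $X\le C\ve^{1/3}$ for $t\le B$, and $Y\le C_A\ve^{1/3}$ for $t\le1$.

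At scale $A$, integrate (\ref{main}) and apply Lemma~\ref{L3} to $r$, with $\vartheta$ so small that the first term of (\ref{main}) dominates. By (\ref{Del}), $\int_0^t\fe^2\le C_AZ(t)$. Together with (\ref{Lr}), (\ref{crude}) and (\ref{equiv}), this gives
\[
\cE_A(t)+Y(t)\le C_A\big[Z(t)+Y(t)-Y(t-1)\big],
\]
with $C_A>1$ independent of $B$. Put $q_A=1-1/C_A$. Since $Y(t)-Y(t-1)\le CX(t)+C_A\ve^2$, we deduce, with possibly larger constants $C_A$,
\[
Y(t-1)\le q_AY(t)+Z(t),\qquad Y\le C_A(Z+X),\qquad\cE_A\le C_A(Z+Y).
\]
Iterating the first inequality gives $Y(t-B)\le q_A^BY(t)+C_AZ(t)$. For $t\ge B$, (\ref{short}) and (\ref{AB}) now imply
\[
\cE_B(t)\le CB^2\cE_A(t-B)+C_B\ve\le C_AB^2\big[Z(t)+q_A^BX(t)\big].
\]
Fix $B$ so that $C_AB^2q_A^B\le\frac12$. As $X$ and $Z$ are nondecreasing, $X+Y\le C_BZ$. Gronwall's inequality on $t\le\tau_1/\ve^2$, followed by (\ref{Del}), yields
\begin{equation}\label{end}
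X+Y+\Delta^2\le C_B\ve^{1/3}.
\end{equation}

\emph{Step 5: continuation.} Consider the maximal interval in $[0,\tau_1/\ve^2]$, starting at $0$, on which (\ref{dec}) holds with $\cE_B+\Delta\le\delta^3$. On it $\|v\|_\infty\le C\delta^{6/5}$, and $\|v\|_{H^1}\le C$ by conservation of the norm. So the working assumptions hold. For small $\ve$, (\ref{end}) improves the bound $\delta^3$ strictly, and the interval is therefore all of $[0,\tau_1/\ve^2]$. Finally, $\|v\|_\infty\le C\cE_B^{2/5}\le C\ve^{2/15}$.
\end{proof}

For solitons near the end of the family, the law can be followed all the way to the Lorentzian.

\begin{corollary}
For every $\Omega>0$ there is $\om_*>0$ such that the following holds for $0<\om_0<\om_*$. The time $\tau_*=\int_0^{\om_0}N'/\Gamma\,d\om$ is finite, Theorem~\ref{T2} applies for every $\tau_1<\tau_*$, and
\[
\bo(\tau)\sim\big[\tfrac32\Gamma(0)(\tau_*-\tau)\big]^{2/3}\quad(\tau\uparrow\tau_*),\qquad
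\lim_{\tau\uparrow\tau_*}\ \lim_{\ve\to0}\ \inf_\theta\big\|u(\tau/\ve^2)-e^{i\theta}\phi_0\big\|_\infty=0 .
\]
\end{corollary}

\begin{proof}
As $\om\to0$, we have $\Gamma(\om)\to\Gamma(0)>0$ and $N'(\om)\sim\sqrt\om$. This gives $\tau_*<\infty$ and the asymptotics of $\bo$. At $\om=\bo(s)$,
\[
(\tau_*-s)\frac{\bar k'(s)}{\bar k(s)}=\frac{\Gamma(\om)}{2(\Omega-\om)N'(\om)}\int_0^\om\frac{N'}\Gamma=\frac\om{3\Omega}\big(1+o(1)\big).
\]
So (\ref{ray}) holds for small $\om_*$. The last statement follows from Theorem~\ref{T2} and the uniform convergence $\phi_\om\to\phi_0$.
\end{proof}

\subsection{Seesaw, flying-bird and mixed potentials}

The seesaw potential of \cite{CCAB} has $a=1$ and $b=-\sin\varpi\lt$. Let $g_2=G_2$ and $g_3=G_3(1-\ve\cos\varpi\lt)$. This is the setting of Theorem~\ref{T2}, with $\Omega=2\varpi/\Lambda^2$. For case D we have $\Lambda^2=1/12$ and $\om_0=12$, so the decay law holds for every $\varpi>1/2$.

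The flying-bird and mixed potentials have $a=1+\gamma\cos\varpi\lt$, with $0<\gamma<1$. Suppose that $g_2$ is exact, but that the modulation depth of the cubic term is slightly wrong:
\[
g_3=G_3\big[1+(\gamma+\ve)\cos\varpi\lt\big].
\]
Then $h_3=2(a^{-1}-1)/\gamma$ is periodic in $t$, with $\Omega=4\varpi/[\Lambda^2(2+\gamma^2)]$. Its Fourier coefficients do not depend on $\varpi$. The function $y=1/a$ satisfies
\[
(dy/dt)^2=4\varpi^2\Lambda^{-4}\,y^6\big[\gamma^2y^2-(1-y)^2\big].
\]
If $y$ were a trigonometric polynomial of degree $n\ge1$, the two sides would have degrees $2n$ and $8n$. So $h_3$ has infinitely many harmonics. By Lemma~\ref{L2}(b), the mismatch is radiating for all $\varpi>0$ outside a countable set.

For each $\om_0>0$ and each such $\varpi$, an arbitrarily small error in the depth thus carries the solution a fixed $L^2$ distance away from the orbit of the exact modulated soliton, in a time of order $\ve^{-2}$.

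\section{Summary}\label{S5}

We have extended the theory of modulated QC solitons beyond the coefficients allowed by the similarity transformation. Exact modulation leaves orbital stability unchanged, whereas a radiating mismatch gives the soliton a lifetime comparable to $\delta^2/\ve^2$. For a harmonic mismatch of the cubic term, the soliton moves along its family according to (\ref{law}). If it starts close enough to the end of the family, it approaches the Lorentzian profile with a $2/3$ power law.

The proofs require $G_2>0>G_3$ and perturbations that are even in the reduced variables. They do not treat the other sign combinations of \cite{CCAB}, or a mismatch with no radiating harmonic in Theorem~\ref{T1}. We have not excluded isolated zeros of the radiation amplitude. The decay law is proved only until the emitted rays cross or the Lorentzian is reached, and the later evolution is not addressed here.

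\end{document}
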